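\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\D}{\partial}
\newcommand{\cF}{{\cal F}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{$\gamma^*\gamma^*$ scattering via quark-antiquark exchange\\ beyond the double logarithmic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sum the next-to-leading and next-to-next-to-leading logarithms of flavor nonsinglet quark-antiquark exchange in $\gamma^*\gamma^*$ scattering, in the planar limit of QCD. The cross section is obtained in closed form, with running coupling and for any ratio of the photon virtualities. We show to all orders that planar graphs depend on the virtualities only through logarithms. Bose symmetry and the renormalization group then fix the result from one- and two-loop data.
\end{abstract}

\section{Introduction}

The total cross section of two highly virtual photons is one of the few high energy observables that can be computed without hadronic input. Asymptotically it is governed by the BFKL Pomeron \cite{BFKL}. At the energies reached so far, a large part comes from the exchange of a quark-antiquark pair. The two mechanisms are known with very different accuracy. Current analyses \cite{IMP,CLS} add a next-to-leading order Pomeron to the lowest order quark box, whose first correction was computed in Ref.~\cite{CDFT}.

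Higher corrections to the box contain double logarithms \cite{GGLF,KiLi}. Bartels and Lublinsky \cite{BL} summed the leading ones (LL) at fixed coupling. They also identified a hard domain, $Q_1^2Q_2^2/s>\mu_0^2$, where the sum is independent of the infrared cutoff $\mu_0$. Ermolaev, Ivanov and Troyan \cite{EIT} confirmed this result, extended it to $t\neq0$ and supplied a prescription for the running coupling. Gluons in the $t$-channel were added in Ref.~\cite{ET}. To our knowledge, no complete series of subleading logarithms has been obtained for this process.

More is known for deep inelastic scattering on a parton. Davies, Kom, Moch and Vogt \cite{DKMV} summed the next-to-leading (NLL) and next-to-next-to-leading (NNLL) logarithms of the splitting and coefficient functions, and further terms at large $N_c$. They used an inferred all-order form of the dimensionally regularized structure functions, and an equation proposed by Velizhanin \cite{Vel} (see also \cite{CH,MMS}). The four-loop calculation confirms the NNLL prediction for the splitting function at large $N_c$, but not for color suppressed terms \cite{GMSY}. These results do not give the $\gamma^*\gamma^*$ cross section. They lack the matrix element of the target photon, which has double logarithms of its own, and they refer only to $Q_1^2\gg Q_2^2$.

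In this letter we obtain the NLL and NNLL series in the hard domain, for arbitrary $Q_1^2/Q_2^2$. We work in the planar limit, $N_c\to\infty$ at fixed $\alpha_sN_c$ and $n_f/N_c$. The main result is given in Eqs.~(\ref{LL})--(\ref{NNLL}).

The idea of combining collinear evolution with the symmetry between two hard scales is taken from the improved BFKL equation and its collinear model \cite{CCS}. There it fixes only part of the kernel. For quark exchange it fixes the full answer, because of a property of planar graphs which we state in Sec.~2 and prove in Sec.~4.

\section{Integral equation}

We consider transverse photons, averaged over helicities, and massless quarks. With $p_i^2=-Q_i^2$, $s=2p_1p_2$ and $t_i=\ln Q_i^2$, define
\begin{equation}
\xi=\ln\frac{s}{Q_1^2},\qquad \eta=\ln\frac{s}{Q_2^2},\qquad
Y=\frac{\xi+\eta}{2},\qquad r=\eta-\xi=t_1-t_2 .
\end{equation}
The graphs with all four photons on one quark loop give
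\begin{equation}\label{sigma}
\sigma^{\gamma^*\gamma^*}=\frac{4\pi\alpha_{em}^2N_cF_{ns}}{s}\,S,\qquad
F_{ns}=\sum_qe_q^4-\frac1{n_f}\Big(\sum_qe_q^2\Big)^2,
\end{equation}
after projection on the nonsinglet channel. Without the projection, $F_{ns}$ is replaced by $\sum e_q^4$. At high energy the exact box \cite{Budnev} reduces to
\begin{equation}\label{born}
S_0=\xi+\eta-2 .
\end{equation}
We use the notation
\begin{equation}
\lambda=\frac{\alpha_sC_F}{2\pi},\qquad
\frac{d\lambda}{dt}=-\sum_{j\ge0}b_j\lambda^{j+2},\qquad
b\equiv b_0=\frac{11C_A-2n_f}{6C_F},\qquad
\chi=\frac{5C_A}{3C_F},
\end{equation}
and $\lambda_i=\lambda(t_i)$. In the planar limit $C_A=2C_F$. We keep both symbols for the comparison with fixed order results.

The photons can be placed on the loop in three cyclic orders. Primes denote outgoing photons. The order $(1,2,2',1')$ describes $q\bar q$ exchange, and its crossed partner has no $s$-channel discontinuity. In the order $(1,2,1',2')$ every $t$-channel cut crosses at least four quark lines. By the usual power counting, its collinear and Regge regions are then power suppressed. Only the wide angle region remains, and it gives a series in $\alpha_s(s)$ with constant coefficients. The first term of this series is included in (\ref{born}), and the others are beyond NNLL accuracy.

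In Sec.~4 we prove the following property of the planar $q\bar q$ exchange graphs.
\begin{quote}
{\bf (L)} In each order of perturbation theory, $S$ is a polynomial in $\xi$ and $\eta$, up to terms suppressed by a power of $Q_1^2/s$ or $Q_2^2/s$. The same polynomial is obtained by first taking the leading twist at $Q_1^2\gg Q_2^2$ and then the limit $x=Q_1^2/s\to0$.
\end{quote}
In order $\lambda^n$, the LL, NLL and NNLL terms are those of degree $2n+1$, $2n$ and $2n-1$.

Property (L) allows us to use the operator product expansion. The moments $\cF=\int_0^1dx\,x^{\omega-1}S$ of the leading twist part obey \cite{UW}
\begin{equation}\label{ope}
\cF=C(\lambda_1)\,q(t_1)+C_\gamma(\lambda_1),\qquad
\frac{dq}{dt}=Pq+k,\qquad q(t_2)=A(\lambda_2).
\end{equation}
Here $P=\lambda P_1+\lambda^2P_2+\dots$ and $k=k_0+\lambda k_1+\dots$ are the quark-quark and photon-quark splitting functions. The coefficient functions are $C=1+\lambda c_1+\dots$ and $C_\gamma=C_{\gamma0}+\dots$, and $A=A_0+\lambda A_1+\dots$ is the photon matrix element. The known $\overline{\rm MS}$ expressions \cite{CFP,FP,BB}, expanded at $\omega=0$, are
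\begin{align}
P_1&=\frac1\omega+\frac12+(1-2\zeta_2)\,\omega+\dots,&
P_2&=\frac1{\omega^3}+\frac{1-b}{\omega^2}+\frac\kappa\omega+\dots,\nonumber\\
k_0&=\frac1\omega-1+\frac32\,\omega+\dots,&
k_1&=\frac1{\omega^3}-\frac3{2\omega^2}+\frac{7-2\zeta_2}\omega+\dots,\label{input}\\
c_1&=\frac1{\omega^2}+\frac3{2\omega}-\frac92-\zeta_2+\dots,&
A_0&=\frac1{\omega^2}-\frac1\omega-2+\zeta_2+\dots,\nonumber
\end{align}
with $\kappa=\frac{11}3b+\chi-1-2\zeta_2$ and $\zeta_2=\pi^2/6$. The coefficient functions are those of $F_2-F_L$. For a transverse target, $A_0$ is the moment of $-[x^2+(1-x)^2]\ln[x(1-x)]-1$, as follows from the box after subtraction of $k_0r+C_{\gamma0}$.

The inhomogeneous terms in (\ref{ope}) are removed by a derivative. With $\D_i=\D/\D t_i$,
\begin{equation}\label{Ddef}
\cD\equiv-\D_2\cF=C(\lambda_1)\,\exp\Big(\int_{t_2}^{t_1}P\,dt\Big)
\Big[k+PA-\frac{dA}{dt}\Big]_{t=t_2}.
\end{equation}
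This function satisfies
\begin{equation}\label{RG}
\D_1\cD=K(\omega,\lambda_1)\,\cD,\qquad K=P+\frac{d\ln C}{dt}.
\end{equation}
Write $\cD=\sum\lambda_1^n\cD_n(\omega,r)$, $K=\sum\lambda_1^nK_n(\omega)$ and $S=\sum\lambda_1^nS_n(\xi,\eta)$. Then (\ref{input}) gives
\begin{align}
K_1&=P_1,& K_2&=P_2-bc_1=\frac1{\omega^3}+\frac{1-2b}{\omega^2}+\frac{\kappa-3b/2}{\omega}+\dots,\nonumber\\
\cD_0&=k_0,& \cD_1\big|_{r=0}&=k_1+c_1k_0+P_1A_0=\frac3{\omega^3}-\frac3{2\omega^2}+\frac{1-4\zeta_2}\omega+\dots\label{data}
\end{align}

We now show that these data and the symmetry $Q_1\leftrightarrow Q_2$ determine $S$ to NNLL accuracy in all orders. Assign the weight $j+l$ to $r^j/\omega^l$. A pole term of weight $m$ is the moment of a polynomial of degree $m-1$ in $\xi,\eta$. Let $\tilde\cF$ be any power series in the coupling such that
\begin{itemize}
\item[(i)] its poles at $\omega=0$ define a function $\tilde S$ which is symmetric in the two photons;
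\item[(ii)] $\tilde\cD=-\D_2\tilde\cF$ obeys (\ref{RG}) with some kernel $\tilde K$, and $\tilde\cD_n$ and $\tilde K_n$ have weights at most $2n+1$ and $2n-1$;
\item[(iii)] it reproduces (\ref{born}) and the first three terms of each expansion in (\ref{data}).
\end{itemize}
Let $\delta$ denote the difference between a true quantity and its counterpart with a tilde. We claim that
\begin{equation}\label{claim}
\deg\delta S_n\le2n-2,\qquad {\rm weight}\;\delta\cD_n\le2n-2,\qquad {\rm weight}\;\delta K_n\le2n-4 .
\end{equation}
For $n=0$ this follows from (iii). Suppose it holds below order $n$. Equation (\ref{RG}) reads
\begin{equation}
\D_r\cD_n=\sum_{m=1}^{n}K_m\cD_{n-m}+\sum_{m=1}^{n-1}m\,b_{n-m-1}\cD_m .
\end{equation}
Subtracting the same equation for $\tilde\cD_n$ and integrating over $r$, we find
\begin{equation}\label{diff}
\delta\cD_n=f(\omega)+r\,k_0\,\delta K_n+(\text{terms of weight}\le2n-2),
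\end{equation}
where $f$ is unknown.

Let $\Delta$ be the part of $\delta S_n$ of degree at least $2n-1$. The poles of $\delta\cD_n$ are the moments of $\D_\eta\delta S_n$, so by (\ref{diff}) $\Delta$ is at most quadratic in $\eta$. It is also symmetric in $\xi$ and $\eta$. Indeed, exchanging the photons also replaces $\lambda_1$ by $\lambda_2$, but re-expanding the lower orders of $\delta S$ only produces terms of degree at most $2n-3$. Hence $\Delta$ is at most quadratic in $\xi$ as well, and its degree is at most four. For $n\ge3$ this forces $\Delta=0$.

For $n=2$, condition (iii) makes the $\delta K_2$ term negligible. Then $\Delta$ is at most linear in each variable, and again vanishes. For $n=1$, condition (iii) makes both explicit terms in (\ref{diff}) negligible, with the same conclusion.

It remains to bound $\delta\cD_n$ and $\delta K_n$ for $n\ge2$. The explicit terms in (\ref{diff}) which have no pole have weight at most one. Their pole terms of weight above $2n-2$ vanish together with $\Delta$. This completes the induction.

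It is therefore enough to construct one function with the properties (i)--(iii). We start from the integral equation
\begin{equation}\label{BS}
R(\xi,\eta)=1+\int_0^\xi d\xi'\int_0^\eta d\eta'\;V(t_1+\xi'-\eta')\,R(\xi',\eta'),
\end{equation}
with
\begin{equation}\label{V}
V(t)=\lambda(t)\,(1+v_1\omega+v_2\omega^2)+w\,\lambda^2(t).
\end{equation}
For constant $V=\lambda$ this is the ladder equation of Ref.~\cite{BL}. In (\ref{BS}) $\omega$ is a parameter. We identify it with the moment variable by setting
\begin{equation}\label{trial}
W=\int_0^\infty d\xi\,e^{-\omega\xi}R(\xi,\xi+r),\qquad
\tilde\cF=N(\omega)\Big[\omega\,\phi(t_1)\phi(t_2)\,W-\frac1{\lambda_1}\Big]-\frac b\omega ,
\end{equation}
where
\begin{equation}
N=1+n_1\omega+n_2\omega^2,\qquad \phi=\lambda^{-1/2}\big(1+\tfrac12\nu\lambda\big).
\end{equation}
The term $1/\lambda_1$ cancels the negative power of the coupling. It has no pole in $\omega$ and does not depend on $t_2$, so it affects neither $\tilde S$ nor $\tilde\cD$.

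\section{Solution of the equation}

The $n$-th iteration of (\ref{BS}) is an integral over $n$ points of a rectangle, ordered in both coordinates. The reflection $(\xi',\eta')\to(\eta-\eta',\xi-\xi')$ maps it to the same integral with the photons exchanged. Multiplication of the moments by $\omega$ acts on the polynomials as $\D\equiv\D/\D\ln s$, which respects this symmetry. Thus (i) holds.

Next we differentiate (\ref{BS}) and its reflected form with respect to $\xi$ and $\eta$. Since $R=1$ at $\xi=0$, the moments obey
\begin{equation}
(\omega-\D_1)\,\D_1W=V(t_1)\,W,\qquad -(\omega+\D_2)\,\D_2W=V(t_2)\,W .
\end{equation}
Let $g_\pm(t)=O(\lambda)$ be the power series solutions of
\begin{equation}\label{ric}
\omega g_\pm=V+g_\pm^2\pm\frac{dg_\pm}{dt}.
\end{equation}
They begin with
\begin{equation}
g_\pm=\lambda g_1+\frac{\lambda^2}{\omega}\,(w+g_1^2\mp bg_1)+\dots,\qquad g_1=\frac1\omega+v_1+v_2\omega .
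\end{equation}
The first equation for $W$ factorizes as $(\omega-\D_1-g_+)(\D_1-g_+)W=0$. The left factor annihilates no nonzero power series whose coefficients are polynomials in $r$. The second equation is treated in the same way, and so
\begin{equation}
\D_1W=g_+(t_1)\,W,\qquad -\D_2W=g_-(t_2)\,W .
\end{equation}
It follows that
\begin{equation}
\tilde\cD=N\omega\,\phi(t_1)\phi(t_2)\,W\,\Big[g_--\frac{\phi'}\phi\Big]_{t_2},\qquad
\tilde K=g_++\frac{\phi'}\phi,
\end{equation}
where $\phi'/\phi=b\lambda/2+O(\lambda^2)$. In order $\lambda^n$, $W$ and $g_\pm$ have weights $2n+1$ and $2n-1$. This establishes (ii).

Condition (iii) fixes the constants. The equality $\tilde K_1=P_1$ means $g_1=P_1-b/2$. Using also $\omega W|_{r=0}=1+2\lambda g_1/\omega+\dots$, we obtain to the required accuracy
\begin{align}
\tilde K_2&=\frac1\omega\Big(w+P_1^2-2bP_1+\frac34b^2\Big),\qquad
\tilde\cD_0=N\,(P_1-b),\nonumber\\
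\tilde\cD_1\big|_{r=0}&=\tilde\cD_0\Big(\nu+\frac{3P_1}\omega\Big)+\frac N\omega\Big(w+\frac34b^2\Big).
\end{align}
The equality $\tilde\cD_0=k_0$ determines $N$. The two highest poles of $K_2$ and of $\cD_1$ in (\ref{data}) are then reproduced automatically, and the simple poles determine $w$ and $\nu$:
\begin{align}
v_1&=\tfrac12(1-b),& v_2&=1-2\zeta_2,\nonumber\\
n_1&=b-\tfrac32,& n_2&=\tfrac54+2\zeta_2-2b+b^2,\label{const}\\
\nu&=-\tfrac74-\chi-\tfrac{19}6b,& w&=\chi-\tfrac{13}4+2\zeta_2+\tfrac{19}6b-\tfrac34b^2 .\nonumber
\end{align}
The Born term is $\tilde S_0=\xi+\eta+2(n_1+v_1)-b$, which equals (\ref{born}). All three conditions are met, and therefore $S=\tilde S$ to NNLL accuracy.

To evaluate $S$ we expand around the symmetric scale. From here on
\begin{equation}
\lambda=\frac{C_F}{2\pi}\,\alpha_s(\mu^2=Q_1Q_2),\qquad y=\lambda\,\xi\,\eta .
\end{equation}
The $n$-th iteration of (\ref{BS}) has the phase space volume $(\xi\eta)^n/(n!)^2$. The running coupling weights it with $\prod_i(1+b\lambda\ell_i)^{-1}$, where $\ell_i=\xi_i-\eta_i+r/2$. The higher coefficients $b_j$ enter only beyond NNLL. The term linear in the $\ell_i$ averages to zero by the reflection symmetry. The quadratic term is $\frac12b^2\lambda^2[(\sum\ell_i)^2+\sum\ell_i^2]$. The $\xi_i$ and $\eta_i$ are two independent ordered uniform samples, with means $i\xi/(n+1)$ and $i\eta/(n+1)$. Hence
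\begin{equation}
\Big\langle\Big(\sum\ell_i\Big)^2\Big\rangle=\frac n{12}(\xi^2+\eta^2),\qquad
\Big\langle\sum\ell_i^2\Big\rangle=\frac n{12}\Big(\xi^2+\eta^2-2\xi\eta\,\frac{n-1}{n+1}\Big).
\end{equation}
The prefactor is $\phi(t_1)\phi(t_2)=\lambda^{-1}(1+\nu\lambda-b^2\lambda^2r^2/8+\dots)$. Collecting these terms,
\begin{align}
S=-b+\frac{1+\nu\lambda}{\lambda}\;\D\,N(\D)\sum_{n\ge1}&\big(1+v_1\D+v_2\D^2+w\lambda\big)^n\,\frac{y^n}{(n!)^2}\nonumber\\
&\times\Big\{1+\frac{b^2\lambda}{24}\Big[(2n-3)\lambda r^2+2y\,\frac{n(n+3)}{n+1}\Big]\Big\}.\label{series}
\end{align}
The derivatives act on everything to their right, with $\D y=2\lambda Y$, $\D Y=1$ and $\D r=0$. Define
\begin{equation}
J_k=\frac{I_k(2\sqrt y)}{y^{k/2}}=\sum_{m\ge0}\frac{y^m}{m!\,(m+k)!},\qquad
E_k=6J_k+4\lambda Y^2J_{k+1}.
\end{equation}
The sums are done with $dJ_k/dy=J_{k+1}$ and $d(y^kJ_k)/dy=y^{k-1}J_{k-1}$. Our final result is $S=S_{\rm LL}+S_{\rm NLL}+S_{\rm NNLL}$, with
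\begin{align}
S_{\rm LL}&=2YJ_1,\label{LL}\\
S_{\rm NLL}&=(1-b)\big(J_0+2\lambda Y^2J_1\big)+(2b-3)\big(J_1+2\lambda Y^2J_2\big)-b,\label{NLL}\\
S_{\rm NNLL}&=2\lambda Y\Big\{\tfrac12v_1^2E_0+(n_1v_1+v_2)E_1+n_2E_2+wJ_0+\nu J_1\nonumber\\
&\qquad\qquad+\frac{b^2}{24}\big[\lambda r^2(2J_0-3J_1)+2y\,(J_0+3J_1)\big]\Big\}.\label{NNLL}
\end{align}
Equation (\ref{LL}) is the cross section of Ref.~\cite{BL} in the hard domain. Equations (\ref{NLL}) and (\ref{NNLL}) are new. For $Q_1^2\gg Q_2^2$ they also give the small $x$ limit of the transverse nonsinglet structure function of a transverse virtual photon, $F_T^\gamma=(\alpha_{em}/\pi)N_cF_{ns}\,xS$.

Let us look at equal virtualities and $\sqrt\lambda\,Y\gg1$. The ratio $S_{\rm NLL}/S_{\rm LL}$ behaves as $(1-b)\lambda Y$, and half of its square appears in $S_{\rm NNLL}/S_{\rm LL}$. The exponent in $S\sim e^{\omega_0Y}$ is thus shifted to
\begin{equation}\label{intercept}
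\omega_0=2\sqrt\lambda+(1-b)\,\lambda .
\end{equation}
This single logarithmic correction is present even at $b=0$, contrary to the expectation stated in Ref.~\cite{BL}. The same shift is visible in the splitting function of Ref.~\cite{DKMV}. The last term of (\ref{NNLL}) gives a relative correction $b^2\lambda^{5/2}Y^3/12$, which is not of Regge form. It is the analog of the $\alpha_s^5Y^3$ term of the running coupling Pomeron \cite{KM}.

\section{The phase space of the planar graphs}

We now prove (L). In scalar theories the Regge limit of planar graphs has long been associated with end point regions of the Feynman parameters \cite{ELOP}. For nonexceptional momenta, the commutativity of several on-shell limits was studied in Ref.~\cite{GHJMS}. We need a statement at $t=0$ which covers all logarithms and arbitrary numerators.

Take a graph with the photons on its boundary in the order $(1,2,2',1')$. We may assume that it is one-vertex irreducible, since massless tadpoles vanish. Let $U(\alpha)$ be its first Symanzik polynomial. The second one is
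\begin{equation}\label{F}
Q_1^2F_1+Q_2^2F_2-sF_{12}.
\end{equation}
Here $F_i$ is the sum over the spanning two-forests which separate the vertex $i$ from $i'$, and $F_{12}$ is the sum over those which separate both pairs. Planarity excludes the partition $(1,2'\,|\,1',2)$, which would enter $F_{12}$ with a minus sign. All four polynomials therefore have positive coefficients. This is the only place where planarity is used.

Set $\mu^2=s$ and $x_i=Q_i^2/s$. After the numerator algebra, the graph is a sum of projective integrals
\begin{equation}
\Gamma(\gamma)\int d\alpha\;{\cal P}(\alpha)\,U^{-\gamma'}\,(x_1F_1+x_2F_2-F_{12}-i0)^{-\gamma},
\end{equation}
where ${\cal P}$ is a monomial. They are multiplied by powers of $x_i$, which only shift the variables $z_i$ below. We take the imaginary part and integrate it with $x_1^{z_1-1}x_2^{z_2-1}dx_1dx_2$. For large ${\rm Re}\,z_i$, Dirichlet's formula gives
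\begin{equation}\label{mom}
\frac{\pi\,\Gamma(z_1)\Gamma(z_2)}{\Gamma(1+z_1+z_2-\gamma)}
\int d\alpha\;{\cal P}\,U^{-\gamma'}F_{12}^{-\gamma}
\Big(\frac{F_{12}}{F_1}\Big)^{z_1}\Big(\frac{F_{12}}{F_2}\Big)^{z_2}.
\end{equation}
A pole on a line such as $z_1+z_2=0$ would produce a nontrivial function of $Q_1^2/Q_2^2$. We shall show that all poles lie on lines $z_1={\rm const}$ or $z_2={\rm const}$.

Call $h_e=\ln\alpha_e$ the height of the line $e$. Divide the space of heights into closed sectors, in each of which a fixed monomial dominates in each of $U$, $F_1$, $F_2$ and $F_{12}$. The sectors are polyhedral cones. We first identify the dominant monomials.

Let $T$ be the spanning tree which dominates $U$, and call the other lines chords. Form an auxiliary graph $H$ whose nodes are the lines of the Feynman graph. A tree line $e$ is joined to a chord $f$ if $e$ lies on the loop closed by $f$. By the exchange criterion for minimal spanning trees, $T$ dominates if and only if
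\begin{equation}\label{tree}
h_e\le h_f\qquad\text{for all joined pairs}.
\end{equation}
Add two nodes $1$ and $2$, which represent fictitious chords $11'$ and $22'$, and join them to tree lines by the same rule. Define their heights $h_1$ and $h_2$ as the largest heights of their respective neighbors. The graph $H$ is connected, because the Feynman graph is one-vertex irreducible.

Any two-forest arises from $T$ by deleting a set ${\cal E}$ of tree lines and adding a set ${\cal C}$ of chords, with $|{\cal E}|=|{\cal C}|+1$. Its monomial, divided by that of $T$, is $\prod_{\cal E}\alpha_e/\prod_{\cal C}\alpha_f$. It contributes to $F_i$ if and only if adding the chord $i$ makes it a spanning tree. Equivalently, the minor of the loop incidence matrix with rows ${\cal E}$ and columns ${\cal C}\cup\{i\}$ is nonzero. A nonzero minor implies that ${\cal E}$ can be paired with ${\cal C}\cup\{i\}$ along links of $H$. By (\ref{tree}), each pair with a true chord gives a factor $\alpha_e/\alpha_f\le1$. The dominant term of $F_i/U$ is therefore $e^{h_i}$, and it is attained with ${\cal C}$ empty.

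A forest in $F_{12}$ admits both pairings. Their union contains a path $\Pi=(1,e_0,f_1,e_1,\dots,f_m,e_m,2)$, and the remaining nodes are paired among themselves. Its relative monomial is thus at most $e^{h(\Pi)}$, where
\begin{equation}
h(\Pi)=\sum_jh_{e_j}-\sum_jh_{f_j}.
\end{equation}
Conversely, choose a path which maximizes $h(\Pi)$ and has the fewest nodes. It has no shortcut in $H$, since a shortcut removes joined pairs and cannot lower $h(\Pi)$. Both minors of this path are then triangular with nonzero diagonal, so its monomial does occur in $F_{12}$.

Along $\Pi$ the height alternately falls and rises. The total descent is $\rho_1=h_1-h(\Pi)$ and the total ascent is $\rho_2=h_2-h(\Pi)$. We conclude that, up to bounded factors,
\begin{equation}
F_{12}/F_1\sim e^{-\rho_1},\qquad F_{12}/F_2\sim e^{-\rho_2},
\end{equation}
where $\rho_1$ and $\rho_2$ are the smallest descent and the smallest ascent of a path from $1$ to $2$. They are linear functions of $h$ in each sector.

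The main step is to split $h$ into a descending and an ascending part. It is modeled on weight splitting in matroid intersection \cite{Frank}. For a node $c$, let $d(c)$ and $a(c)$ be the smallest descent and ascent of a path from $1$ to $c$. The same paths minimize both, and $a(c)-d(c)=h_c-h_1$. Put
\begin{equation}\label{split}
h=h^{\downarrow}+h^{\uparrow},\qquad h^{\downarrow}_c=h_1-d(c),\qquad h^{\uparrow}_c=a(c).
\end{equation}
Both parts lie in the same sector as $h$, for two reasons.
\begin{itemize}
\item Let $c$ and $c'$ be joined, with $h_c\le h_{c'}$. Extending a path by one step shows that $d(c')\le d(c)$ and $a(c)\le a(c')$. Both parts therefore obey all the inequalities and equalities that $h$ obeys on the links of $H$. The dominant monomials of $U$, $F_1$ and $F_2$ remain dominant.
\item Every initial segment of the optimal path $\Pi$ is optimal. Thus $d$ is constant on its rising steps and $a$ is constant on its falling steps. The path has no ascent for $h^\downarrow$ and no descent for $h^\uparrow$, so it is optimal for both.
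\end{itemize}
The second point also shows that $\rho_2(h^\downarrow)=\rho_1(h^\uparrow)=0$.

Modulo a common shift of all heights, a sector is a pointed cone, by (\ref{tree}) and irreducibility. If $h$ lies on an extreme ray of the cone, both parts in (\ref{split}) must be proportional to $h$, and at least one is nonzero. Hence
\begin{equation}\label{ray}
\rho_1\,\rho_2=0\qquad\text{on every extreme ray}.
\end{equation}

The rest is geometric sector decomposition \cite{KU}. Triangulate each sector without adding rays. In a simplicial cone with integer generators $h^{(j)}$, substitute $\alpha_e=\prod_j\tau_j^{-h_e^{(j)}}$ with $0<\tau_j<1$. Each of the four polynomials becomes a monomial times a polynomial which is positive on the closed cube. The integral in (\ref{mom}) takes the form
\begin{equation}
\int_0^1\prod_jd\tau_j\;\tau_j^{\,\sigma_j-1+z_1\rho_1(h^{(j)})+z_2\rho_2(h^{(j)})}\;G(\tau;z_1,z_2),
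\end{equation}
where $G$ is smooth in $\tau$ and entire in $z_1,z_2$. Poles arise only when an exponent is a negative integer. By (\ref{ray}), no exponent contains both $z_1$ and $z_2$. Exponents which contain neither give the ordinary divergences of the graph. They are regulated dimensionally, with auxiliary analytic regulators if needed. Expanding in the regulators at large ${\rm Re}\,z_i$ raises the order of the poles in $z_i$, but does not mix the two variables.

The renormalized double moments of $S$ are thus meromorphic, with poles only at fixed $z_1$ or fixed $z_2$. They grow at most like a power along vertical lines, so they can be inverted after a smooth average over the $x_i$. At large ${\rm Re}\,z_1$, the poles in $z_2$ generate the twist expansion, which starts at $z_2=0$. There are therefore no poles with ${\rm Re}\,z_2>0$ and, by symmetry, none with ${\rm Re}\,z_1>0$.

Now move both contours slightly to the left of the origin. The double residue at $z_1=z_2=0$ is a polynomial in $\xi$ and $\eta$. All other terms are suppressed by a power of $x_1$ or $x_2$. The residue can be taken first in $z_2$, which selects the leading twist, and then in $z_1$, which gives the small $x$ limit. This proves (L).

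\section{Checks and numerical estimates}

No three-loop information entered the derivation, so higher order results provide independent tests.

For $b=0$ the kernel $K$ coincides with $P$, and (\ref{ric}) gives $P=\frac12(\omega-\sqrt{\omega^2-4V})$. This is the equation proposed in Ref.~\cite{Vel}, here derived to NNLL accuracy. Its poles agree in all orders with Eq.~(3.2) of Ref.~\cite{DKMV}, taken at $\beta_0=0$ and $C_A=2C_F$.

For $b\ne0$ the comparison requires the two-loop coefficient functions \cite{ZvN},
\begin{align}
c_2&=\frac5{2\omega^4}+\frac{9-5b}{2\omega^3}+\frac{\frac32\chi+3b-\frac{25}4-6\zeta_2}{\omega^2}+\dots,\nonumber\\
C_{\gamma1}&=\frac5{2\omega^4}-\frac3{4\omega^3}+\frac{2-4\zeta_2}{\omega^2}+\dots
\end{align}
To our accuracy, (\ref{ric}) gives $K_3=2K_2(P_1-\frac32b)/\omega$ and (\ref{RG}) gives $P_3=K_3+b\,(2c_2-c_1^2)$. Thus
\begin{equation}
P_3=\frac2{\omega^5}+\frac{3(1-b)}{\omega^4}+\frac{(1-b)^2+2\kappa+2-4\zeta_2}{\omega^3}+\dots
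\end{equation}
This is the planar limit of the three-loop splitting function \cite{MVV}. At finite $N_c$ the three highest poles of the exact result contain one more term,
\begin{equation}\label{np}
-\frac{3\zeta_2}{2\omega^3}\,\frac{(C_A-2C_F)(5C_A-6C_F)}{C_F^2}.
\end{equation}
The restriction to the planar limit is therefore necessary at NNLL. A possible origin of such terms is discussed in Ref.~\cite{APS}.

The photon-quark splitting function tests the normalization of the cross section as well. From (\ref{LL})--(\ref{NNLL}) at $r=0$, together with (\ref{ope}), we find
\begin{align}
A_1&=\frac5{2\omega^4}-\frac{11}{4\omega^3}+\frac{8-4\zeta_2}{\omega^2}+\dots,\nonumber\\
\cD_2\big|_{r=0}&=\frac{10}{\omega^5}-\frac{2b}{\omega^4}+\frac{\frac{11}4-28\zeta_2+\frac{21}2b+3\chi}{\omega^3}+\dots
\end{align}
By (\ref{Ddef}), the second expression equals $k_2+P_2A_0+(P_1+b)A_1+c_1(k_1+P_1A_0)+c_2k_0$. Solving for $k_2$,
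\begin{equation}
k_2=\frac2{\omega^5}-\frac{\frac32+b}{\omega^4}+\frac{\frac{89}8-7\zeta_2+\frac{37}{12}b+\frac12\chi}{\omega^3}+\dots
\end{equation}
For $N_c=3$, in the normalization of Ref.~\cite{VMV}, this reads
\begin{equation}
16C_F^2\,k_2(x)=\frac{64}{27}\ln^4x+\Big(\frac{80}3-\frac{32}{27}n_f\Big)\ln^3x+(202.0-10.96\,n_f)\ln^2x+\dots
\end{equation}
The first two terms agree exactly with Eq.~(6) of that paper, which parametrizes the three-loop result. Its numerical coefficient of $\ln^2x$ is $201.6-10.992\,n_f$, within $0.3\%$ of ours.

To see the size of the corrections, take $Q_1^2=Q_2^2=16\,{\rm GeV}^2$ and $\alpha_s=0.24$, as in Ref.~\cite{BL}. We use $n_f=4$, $C_F=4/3$ and $C_A=3$, so that $\lambda=0.0509$ and $b=25/8$. The exponent (\ref{intercept}) falls from $0.45$ to $0.34$. Inserting these values in (\ref{born}) and (\ref{LL})--(\ref{NNLL}) gives the following values of $S$.
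\begin{center}
\begin{tabular}{c|cccc}
$Y$ & box & LL & through NLL & through NNLL\\ \hline
4 & 6.0 & 11.7 & 7.5 & 6.2\\
5 & 8.0 & 17.9 & 11.3 & 11.2\\
6 & 10.0 & 26.9 & 15.9 & 19.7
\end{tabular}
\end{center}
The subleading terms lower the double logarithmic result by about a quarter to a half. These numbers only indicate the size of the perturbative corrections. The lowest scale in (\ref{BS}) is $Q_1^2Q_2^2/s$, which is below $1\,{\rm GeV}^2$ for this $Q^2$. It reaches the Landau pole at $Y=1/(b\lambda)\simeq6.3$, where the expansion ceases to be useful.

\section{Conclusions}

We have extended the resummation of quark-antiquark exchange in $\gamma^*\gamma^*$ scattering by two logarithmic orders. In the planar limit the cross section is given by Eqs.~(\ref{sigma}) and (\ref{LL})--(\ref{NNLL}). The effect of the running coupling is fixed by the renormalization group and needs no prescription. Gluon radiation still enhances the quark box at high energy, but considerably less than the leading logarithms suggest.

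The calculation rests on the fact that planar graphs contain no function of $Q_1^2/Q_2^2$ other than its logarithm. The symmetry between the photons then leaves at most a polynomial of degree four undetermined in each order. For the same reason, every further logarithmic series is fixed by a finite number of loops.

Several questions remain open. For finite $N_c$ we have not derived the subleading series. Equation (\ref{NLL}) passes the three-loop tests with full color dependence, and we expect it to hold for any $N_c$. Equation (\ref{NNLL}) must acquire color suppressed corrections related to (\ref{np}). We have also not treated the cutoff dependence outside the hard domain, or the singlet graphs with two gluons in the $t$-channel. Both will be needed for a comparison with data.

\end{document}
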